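\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Intrinsicness of the ambient variety for smooth curve sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $C$ be a smooth curve that is cut out on a smooth complex projective $n$-fold $X$ by $n-1$ members of a linear system $|L|$. Assume that $K_X\cdot L^{n-1}\leq(\frac12-\eps)L^n$, and that the Seshadri constant of $L$ at some point of $C$ exceeds an explicit bound depending only on $n$ and $\eps$. We prove that, among all such varieties, $X$ is determined up to birational equivalence by the abstract curve $C$. In particular, a curve of large genus $g$ that is not a low degree cover of another curve has, up to birational equivalence, at most one non-trivial embedding in a surface with self-intersection at least $(\frac43+\eps)(g-1)$. The constants $\frac12$ and $\frac43$ are optimal. The proof rests on an extension theorem for maps from $C$ to an arbitrary smooth projective variety.
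\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\geq 2$ and let $L$ be a line bundle on $X$. By a \emph{curve section} of $(X,L)$ we mean a smooth irreducible curve $C\subset X$ that is the scheme-theoretic intersection of $n-1$ members of $|L|$, and whose \emph{degree} $d=L\cdot C=L^n$ is positive. Since $|L|$ has no base points outside $C$, the bundle $L$ is then nef and big. For $n=2$, a curve section is just a smooth curve of positive self-intersection. We call $\kappa=K_X\cdot C/d$ the \emph{canonical slope}. By adjunction, the genus $g$ of $C$ satisfies
\begin{equation}\label{eq_genus}
2g-2=(n-1+\kappa)\,d.
\end{equation}
The Seshadri constant $s(L,x)$ is the infimum of $L\cdot F/\mult_xF$ over all curves $F$ through $x$. We say that the curve section is \emph{$\sigma$-positive} if $s(L,x)\geq\sigma$ for at least one point $x\in C$.

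Is $X$ intrinsic to $C$, that is, can it be recovered from the abstract curve? Blowing up $X$ away from $C$ changes nothing, so the question is a birational one. We call two embeddings $C\subset X_1$ and $C\subset X_2$ \emph{equivalent} if some birational map $X_1\dashrightarrow X_2$ is an isomorphism near the generic point of $C$ and induces the identity on $C$. Two further restrictions are needed. Every curve is a curve section of ruled varieties over itself, in every dimension; this is why we ask for $\sigma$-positivity. And a complete intersection of two surfaces of the same degree in $\PP^3$ lies on a whole pencil of surfaces, so $\kappa$ must stay away from $1$.

Answers are known within several special classes of surfaces. For curves on toric surfaces the question becomes that of the intrinsicness of the Newton polygon, raised by Castryck and Cools. They gave positive answers for smooth curves on $\PP^2$ and on $\PP^1\times\PP^1$ (in genus $g\neq4$), and counterexamples of gonality $3$ and $4$, using gonality pencils and scrollar Betti numbers \cite{CaCo1,CaCo2,CaCo3}. For K3 surfaces, Ciliberto, Lopez and Miranda \cite{CLM} showed that a general hyperplane section of genus $g=11$ or $g\geq13$ determines the surface. Mukai's program for reconstructing it \cite{Mukai} was carried out in Picard rank one in \cite{ABS,Feyz,CLW}. Ciliberto, Dedieu and Sernesi \cite{CDS} described the extensions of a canonical curve through its Wahl map, which gives uniqueness of the K3 surface if $g>37$ and the Clifford index is at least $3$. For normalizations of nodal curves on K3 surfaces there are generic finiteness results \cite{Kemeny,CFGK}. Concerning arbitrary surfaces, Hartshorne \cite{Hartshorne} proved that an embedding with $C^2>4g+5$ is \emph{trivial}, i.e.\ equivalent to $C\times\{0\}\subset C\times\PP^1$.

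In this paper we treat all varieties at once, in every dimension. For $0<\eps\leq\frac12$ put
$$\sigma(n,\eps)=(10n^2/\eps)^{2n}.$$
We show that \emph{any two embeddings of a curve as a $\sigma(n,\eps)$-positive curve section with $\kappa\leq\frac12-\eps$, in varieties of dimension at most $n$, are equivalent}; see Theorem \ref{thm_main} in Section \ref{sec_intrinsic}. If $\kappa$ is only bounded away from $1$, two such varieties of the same dimension are still related by a correspondence of bounded degree. Both thresholds $\frac12$ and $1$ are optimal. There is no genericity assumption, and $L$ need not be divisible. The theorem applies for instance to abelian, Calabi--Yau and hyperk\"ahler varieties with a $\sigma(n,\frac12)$-positive curve section, and to sufficiently high multiples of any ample class on any variety. For surfaces the positivity hypothesis can be replaced by a condition on $C$ alone. This gives a uniqueness counterpart to Hartshorne's theorem, with optimal threshold $C^2\approx\frac43g$ (Theorem \ref{thm_surfaces}). The bound $\sigma(n,\eps)$ has not been optimized, and in the special cases listed above the earlier results need much less positivity.

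The main tool is an extension theorem for a map $C\to Z$, proved in Section \ref{sec_extension}; for maps from a divisor to $\PP^1$, results of this kind go back to Serrano \cite{Serrano}. The graph of the extension is found as a log canonical centre on $X\times Z$. Creating and cutting down such centres is a technique from the work on Fujita's conjecture \cite{AnSiu,Kaw1}. Our use of an auxiliary section on a product is in the spirit of Faltings' product theorem \cite{Faltings} and of the algebraicity criteria in \cite{Bost,BoMc}.

\textbf{Notations.} Varieties are irreducible and defined over $\mathbb{C}$. Line bundles are written additively, and pull-backs along the projections of a product are suppressed. For a vector bundle $E$ on a curve, $\mu_{\max}(E)$ is the largest slope of a non-zero subbundle. We abbreviate `log canonical' to `lc'.

\section{Extending maps from a curve section}\label{sec_extension}

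\subsection{Log canonical centres}\label{subsec_centres}

Let $P$ be a smooth projective variety, $C\subset P$ a smooth curve of genus $g$, and $\Gamma$ an effective $\mathbb{Q}$-divisor on $P$. We say that $\Gamma$ is \emph{lc at $C$} if the pair $(P,\Gamma)$ is lc near the generic point of $C$. In that case, a \emph{centre} of $\Gamma$ will mean an lc centre of $(P,\Gamma)$ that contains $C$, i.e.\ a subvariety containing $C$ that is the image of a divisor of discrepancy $-1$. We use the following standard facts.
\begin{itemize}
\item[(C1)] There are finitely many centres. If $W,W'$ are centres, then so is every irreducible component of $W\cap W'$ that contains $C$. Hence if there is a centre at all, there is a \emph{smallest centre}, contained in all the others. It is normal at the generic point of $C$. See \cite[Prop.~1.5, Thm.~1.6]{Kaw1}.
\item[(C2)] We have $\mult_C\Gamma\leq\dim P-1$, and $\mult_W\Gamma\geq1$ for every centre $W$. See \cite[Props.~9.3.2 and 9.5.13]{PAG}.
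\item[(C3)] If $\Gamma'\geq\Gamma$ is also lc at $C$, then every centre of $\Gamma$ is a centre of $\Gamma'$, and it is not contained in the support of $\Gamma'-\Gamma$. This is immediate from the definition.
\end{itemize}

We also need Kawamata's subadjunction \cite{Kaw2}, in the following form due to Fujino and Hashizume. It does not require the pair to be lc everywhere.

\begin{theorem}[{\cite[Thm.~1.2]{FuHa}}]\label{thm_FH}
Let $W$ be an lc centre of $(P,\Gamma)$, with normalization $W^\nu$. There exist a resolution $p:W'\to W^\nu$ and $\mathbb{Q}$-divisors $G',M'$ on $W'$ such that
\begin{itemize}
\item $K_{W'}+G'+M'$ is numerically equivalent to the pull-back of $K_P+\Gamma$,
\item $M'$ is nef and $p_*G'$ is effective,
\item the components of $G'$ with coefficient at least $1$ map into the union of the non-lc locus of $(P,\Gamma)$ and the lc centres that do not contain $W$.
\end{itemize}
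\end{theorem}

If $\Sigma\supset C$ is a surface that is smooth at the generic point of $C$, then $C$ lifts isomorphically to the minimal resolution of the normalization of $\Sigma$. We write $(C^2)_\Sigma$ for the self-intersection of this lift.

\begin{lemma}\label{lem_subadj}
Let $\Gamma$ be lc at $C$, with smallest centre $W$, and assume that $\delta=2g-2-(K_P+\Gamma)\cdot C$ is positive. Then $W\neq C$. If $W$ is a surface, then $(C^2)_W\geq\delta$.
\end{lemma}

\begin{proof}
If $W=C$, then Theorem \ref{thm_FH} gives $(K_P+\Gamma)\cdot C\geq2g-2$, contrary to our assumption.

Suppose that $W$ is a surface. By (C1) it is smooth at the generic point of $C$. Let $W''\to W^\nu$ be the minimal resolution, and let $G,M$ be the push-forwards of $G',M'$ to $W''$. Then $M$ is nef, and $K_{W''}+G+M$ is numerically the pull-back of $K_P+\Gamma$. For each exceptional curve $E$ of $W''\to W^\nu$ we have $G\cdot E=-(K_{W''}+M)\cdot E\leq0$, so $G$ is effective by the negativity lemma. Let $b\geq0$ be the coefficient of $C$ in $G$. Since $\Gamma$ is lc at $C$, and every lc centre containing $C$ contains $W$, we have $b<1$. Intersecting with $C$ on $W''$ gives
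$$2g-2-\delta\ \geq\ K_{W''}\cdot C+bC^2\ =\ 2g-2-(1-b)C^2.$$
So $(1-b)C^2\geq\delta>0$, and therefore $C^2\geq\delta$.
\end{proof}

\subsection{A linear system on the product}\label{subsec_system}

Fix $n\geq2$ and $0<\eps\leq\frac12$. Let $C$ be a curve section of $(X,L)$ of degree $d$ and genus $g$, where $n_1=\dim X\leq n$. Let $f:C\to Z$ be a morphism to a smooth projective variety of dimension $1\leq n_2\leq n$, and let $A$ be a nef line bundle on $Z$. For the rest of Section \ref{sec_extension} we assume that
\begin{enumerate}
\item[(i)] $s(A,f(x_0))\geq\sigma(n,\eps)$ for some $x_0\in C$,
\item[(ii)] $\deg f^*A\leq2nd$,
\item[(iii)] $\mu_{\max}(f^*\Omega^1_Z)\leq nd$.
\end{enumerate}
Write $P=X\times Z$ and $N=n_1+n_2$, and identify $C$ with the graph of $f$ inside $P$. Put
$$t=\lceil5n^2/\eps\rceil\qquad\text{and}\qquad\rho=3n\,t^{2n}.$$
Since $5n^2/\eps\geq40$, we have $\sigma(n,\eps)\geq(\frac{80}{41}t)^{2n}>3^nt^{2n}\geq4n\,t^{2n}$, so
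\begin{equation}\label{eq_rho}
\rho+1<\sigma(n,\eps).
\end{equation}
For a large integer $m$, consider
$$U_X=H^0(X,K_X+mL),\qquad U_Z=H^0(Z,K_Z+mA).$$
Let $V\subset U_X\otimes U_Z=H^0(P,K_P+mL+mA)$ be the space of sections having multiplicity at least $tm$ along $C$. Let $B\subset P$ be the closed set of points at which all sections in $V$ have multiplicity at least $2m$. Clearly $C\subset B$. In what follows $m$ tends to infinity, while all the other data are fixed.

\begin{lemma}\label{lem_count}
The codimension of $V$ in $U_X\otimes U_Z$ is at most
$$2n\,t^N\frac{d\,m^N}{(N-1)!}+O(m^{N-1}).$$
\end{lemma}

\begin{proof}
Let $E$ be the conormal bundle of $C$ in $P$. The inclusions $C\subset C\times Z\subset P$ give an exact sequence
$$0\to\mathcal{O}_C(-L)^{\oplus(n_1-1)}\to E\to f^*\Omega^1_Z\to0,$$
so $\mu_{\max}(E)\leq nd$ by (iii). Filtering by the order of vanishing along $C$, we get
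$$\codim V\leq\sum_{j<tm}h^0(C,E_j),\qquad E_j=\Sym^jE\otimes\mathcal{O}_C(K_P+mL+mA).$$
In characteristic zero $\mu_{\max}(\Sym^jE)\leq j\mu_{\max}(E)$. Using (ii), we find for all $j<tm$ that
$$\mu_{\max}(E_j)\leq(tn+2n+1)\,dm+K_P\cdot C\leq2nt\,dm+O(1).$$
Now $h^0(E_j)\leq\rk(E_j)\cdot\max\{\mu_{\max}(E_j)+1,0\}$, and the ranks of the $E_j$'s add up to $\binom{tm+N-2}{N-1}$. The lemma follows.
\end{proof}

The point is that this bound is linear in $d$ and does not grow with the Seshadri constant of $A$. Vanishing along a larger subvariety of $C\times Z$ imposes more conditions.

\begin{lemma}\label{lem_base}
If $m$ is sufficiently large, then $C$ is an irreducible component of $B\cap(C\times Z)$. In particular $V\neq0$.
\end{lemma}

\begin{proof}
On the blow-up of $Z$ at $f(x_0)$, with exceptional divisor $E$, the class $mA-((\rho+1)m+n_2)E$ is nef and big for large $m$, by (i) and \eqref{eq_rho}. Kawamata--Viehweg vanishing shows that $U_Z$ separates $(\rho+1)m$-jets at $f(x_0)$. It then does so at all points of an open set $Z^\circ\ni f(x_0)$. Let $C^\circ=f^{-1}(Z^\circ)$, which is dense in $C$.

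Suppose that $B\cap(C\times Z)$ contains a subvariety $T\supsetneq C$, and take $x\in C^\circ$. The fibre of $T\to C$ over $x$ has positive dimension at $(x,f(x))$, so it contains $\{x\}\times F$ for some curve $F\subset Z$ through $f(x)$. Choose a smooth point $z$ of $F$ lying in $Z^\circ$. Take analytic coordinates $u_1,\dots,u_{n_1}$ on $X$ centred at $x$, and $v_1,\dots,v_{n_2}$ on $Z$ centred at $z$, such that $F$ is the $v_1$-axis. Trivialize $K_X+mL$ near $x$ and $K_Z+mA$ near $z$. Since $\{x\}\times F\subset B$, the Taylor expansion at $(x,z)$ of every section in $V$ lies in the ideal
\begin{equation}\label{eq_ideal}
(u_1,\dots,u_{n_1},v_2,\dots,v_{n_2})^{2m}.
\end{equation}
We view Taylor coefficients as linear forms. Let $\Phi_x\subset U_X^*$ be spanned by the coefficients of the monomials $u^\alpha$ with $|\alpha|<m$. Let $\Psi_x\subset U_Z^*$ be spanned by the coefficients of the monomials $v^\beta$ with $\beta_1<\rho m$ and $\beta_2+\dots+\beta_{n_2}<m$. By \eqref{eq_ideal}, the space $\Phi_x\otimes\Psi_x$ annihilates $V$. Because $z\in Z^\circ$, we have
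$$\dim\Psi_x=\rho m\binom{m+n_2-2}{n_2-1}\geq\frac{\rho\,m^{n_2}}{(n_2-1)!}.$$

Now let $x$ vary. The sum $\Phi=\sum_{x\in C^\circ}\Phi_x$ is the annihilator of the space $U'\subset U_X$ of sections having multiplicity at least $m$ along $C$. On the blow-up of $X$ along $C$, with exceptional divisor $E'$, the elements of $U'$ are sections of $K_X+m(L-E')$. The bundle $L-E'$ is generated by $n_1-1$ sections, so it is nef with top self-intersection zero. Asymptotic Riemann--Roch for nef divisors \cite[Cor.~1.4.41]{PAG}, applied to $L$ and to $L-E'$, gives
$$r:=\dim\Phi=\dim U_X-\dim U'=\frac{d\,m^{n_1}}{n_1!}+O(m^{n_1-1}).$$
Choose a basis $\ell_1,\dots,\ell_r$ of $\Phi$ with $\ell_i\in\Phi_{x_i}$ for suitable points $x_i\in C^\circ$. The sum of the spaces $\ell_i\otimes\Psi_{x_i}$ is direct and annihilates $V$. Since $n_1!\,(n_2-1)!\leq(N-1)!$, we obtain
$$\codim V\geq\rho\,\frac{d\,m^N}{(N-1)!}+O(m^{N-1}),$$
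where the error term does not depend on $T$. As $\rho>2n\,t^N$, this contradicts Lemma \ref{lem_count} for large $m$. Finally, $V=0$ would imply $B=P$, which we have just excluded.
\end{proof}

\subsection{Construction of the correspondence}\label{subsec_Y}

Let $D$ be the divisor of a general section in $V$, and let $\lambda>0$ be the largest number for which $\lambda D$ is lc at $C$. Put $\Gamma=\lambda D$, and let $Y$ be the smallest centre of $\Gamma$.

\begin{lemma}\label{lem_Y}
If $m$ is sufficiently large, then $\Gamma\cdot C<\eps d$, and $C$ is an irreducible component of $Y\cap(C\times Z)$.
\end{lemma}

\begin{proof}
By (C2) we have $\lambda tm\leq N-1\leq2n-1$. Together with (ii), this yields
$$\Gamma\cdot C\leq\frac{(2n-1)(2n+1)}{t}\,d+O(1/m)<\frac{5n^2}{t}\,d\leq\eps d.$$
For the second claim it suffices, by Lemma \ref{lem_base}, to show that $Y\subset B$. Again by (C2),
$$\mult_YD\geq1/\lambda\geq tm/(N-1)>2m.$$
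But $D$ has multiplicity at most $2m$ at every point outside $B$. Indeed, $P\setminus B$ is covered by finitely many open sets, each carrying a trivialization of our line bundle and a differential operator $\partial$ of order less than $2m$, such that the functions $\partial w$ with $w\in V$ have no common zero. For general $w$, Bertini's theorem shows that $\partial w$ has multiplicity at most $1$ throughout this open set, so $w$ has multiplicity at most $2m$ there.
\end{proof}

From now on we fix such an $m$, and with it $\Gamma$ and $Y$.

\subsection{Degree of the correspondence}

We can now prove the extension theorem.

\begin{theorem}\label{thm_ext}
In addition to {\rm(i)--(iii)}, assume that
$$\delta_0=(1-\eps)d-\deg f^*K_Z$$
is positive. Then:
\begin{itemize}
\item the projection $Y\to X$ is surjective and generically finite, of degree less than $d/\delta_0$,
\item $Y$ contains a surface $\Sigma\supset C$, smooth at the generic point of $C$, such that $(C^2)_\Sigma>\delta_0$.
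\end{itemize}
If $\deg f^*K_Z\leq(\frac12-\eps)d$, then $Y\to X$ is an isomorphism over a neighbourhood of the generic point of $C$, so that $f$ extends to a rational map $X\dashrightarrow Z$.
\end{theorem}

\begin{proof}
Let $\Lambda\subset|L|$ be the linear system spanned by the $n_1-1$ divisors that cut out $C$. We pull it back to $P$, where its base locus is $C\times Z$. Choose general members $D_1,\dots,D_{n_1-1}$ of $\Lambda$, one after the other, and put $\Gamma_j=\Gamma+D_1+\dots+D_j$. If $c\geq0$ and $j+c\leq n_1-2$, then \eqref{eq_genus} and Lemma \ref{lem_Y} give
\begin{equation}\label{eq_defect}
\begin{split}
2g-2-(K_P+\Gamma_j+cD_{j+1})\cdot C&=(n_1-1-j-c)\,d-\deg f^*K_Z-\Gamma\cdot C\\
&>\delta_0.
\end{split}
\end{equation}

\emph{Step 1: $\Gamma_j$ is lc at $C$ for all $j\leq n_1-2$.} This is true for $j=0$. Suppose that it holds for some $j\leq n_1-3$, but fails for $j+1$. Let $c\in[0,1)$ be the largest number for which $\Gamma'=\Gamma_j+cD_{j+1}$ is lc at $C$. Take a log resolution of $\Gamma_j$ and of the base ideal of $\Lambda$. The moving part of the pull-back of the general member $D_{j+1}$ is smooth and transversal to everything else, and it occurs with coefficient $c<1$. So the threshold $c$ is attained along a component of the fixed part. In other words, $\Gamma'$ has a centre $W\subset C\times Z$. By (C3), also $Y$ is a centre of $\Gamma'$. By Lemma \ref{lem_Y}, the curve $C$ is a component of $Y\cap W$, so it is a centre of $\Gamma'$ by (C1). In view of \eqref{eq_defect}, this contradicts Lemma \ref{lem_subadj}.

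\emph{Step 2: the surface $\Sigma$.} For $j\leq n_1-2$, let $Y_j$ be the smallest centre of $\Gamma_j$, and put $\Sigma=Y_{n_1-2}$. If $j<n_1-2$, then the component of $D_{j+1}$ through $C$ is a centre of $\Gamma_{j+1}$. By (C3), so is $Y_j$, and $Y_j\not\subset D_{j+1}$. Hence $Y_{j+1}\subset Y_j\cap D_{j+1}$ has smaller dimension than $Y_j$. Lemma \ref{lem_subadj} and \eqref{eq_defect} show that $\Sigma\neq C$, so
$$2\leq\dim\Sigma\leq\dim Y-(n_1-2).$$
On the other hand $\dim Y\leq n_1$, because $C$ is a component of $Y\cap D_1\cap\dots\cap D_{n_1-1}$. We conclude that $\dim Y=n_1$ and that $\Sigma$ is a surface. The same lemma now gives $(C^2)_\Sigma>\delta_0$. A general point of $C$ is isolated in its fibre under $Y\to X$, so this map is generically finite and surjective, say of degree $e$.

Note also that $\Sigma$ is the only component of $Y\cap D_1\cap\dots\cap D_{n_1-2}$ that contains $C$. Indeed, such a component is a centre of $\Gamma_{n_1-2}$ by (C1), so it contains $\Sigma$. It has dimension at most $2$, since $C$ is a component of its intersection with $D_{n_1-1}$.

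\emph{Step 3: $L^2\cdot\Sigma=ed$.} If $n_1=2$ then $\Sigma=Y$ and this is clear, so let $n_1\geq3$. The system $\Lambda$ defines a dominant morphism $\pi:Y\setminus(C\times Z)\to\PP^{n_1-2}$. The divisors $D_1,\dots,D_{n_1-2}$ cut out the fibre over a point $q$, which we may take in any prescribed dense open set. Since $Y$ is irreducible, Stein factorization shows that the components of the general fibres of $\pi$ form one irreducible family, whose base is generically finite over $\PP^{n_1-2}$. Having $C$ in its closure is a constructible condition on the members of this family. By Step 2, it holds for some member over each point of a dense subset of $\PP^{n_1-2}$. So it holds for the general member, and hence for all components of $\pi^{-1}(q)$. The uniqueness in Step 2 now shows that $\pi^{-1}(q)\subset\Sigma$.

Let $S\subset X$ be the image of $\Sigma$. We have just seen that $\Sigma$ contains the full preimage in $Y$ of $S\setminus C$. As $q$ is general, $S$ meets the open set over which $Y\to X$ is finite and \'etale. So $\Sigma\to S$ has degree $e$. Moreover $D_{n_1-1}$ cuts out $C$ on $S$ as a scheme, whence $L^2\cdot S=L\cdot C=d$ and $L^2\cdot\Sigma=ed$.

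\emph{Step 4: conclusion.} The Hodge index theorem on the minimal resolution of the normalization of $\Sigma$ gives
$$ed\,\delta_0<(L^2\cdot\Sigma)\,(C^2)_\Sigma\leq(L\cdot C)^2=d^2,$$
so $e<d/\delta_0$. If $\deg f^*K_Z\leq(\frac12-\eps)d$, then $\delta_0\geq d/2$ and $e=1$. Since a general point of $C$ is isolated in its fibre, the last assertion follows from Zariski's main theorem.
\end{proof}

\section{Intrinsicness of the ambient variety}\label{sec_intrinsic}

\subsection{Arbitrary dimension}

\begin{theorem}\label{thm_main}
Let $n\geq2$ and $0<\eps\leq\frac12$. Suppose that a curve $C$ is embedded as a $\sigma(n,\eps)$-positive curve section of both $(X_1,L_1)$ and $(X_2,L_2)$, where $\dim X_i\leq n$. Let $\kappa_1,\kappa_2$ be the canonical slopes.
\begin{enumerate}
\item[(a)] If $\kappa_1,\kappa_2\leq\frac12-\eps$, then the two embeddings are equivalent. In particular $X_1$ and $X_2$ are birational, and so have the same dimension.
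\item[(b)] If $\dim X_1=\dim X_2$ and $\kappa_1,\kappa_2\leq\kappa$ for some $0\leq\kappa<1-\eps$, then the diagonal copy of $C$ lies on a subvariety $Y\subset X_1\times X_2$ that maps onto both factors, generically finitely and with degree less than $1/(1-\kappa-\eps)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $n_i=\dim X_i$, $d_i=L_i\cdot C$ and $k_i=K_{X_i}\cdot C=\kappa_id_i$. We may assume that $d_1\geq d_2$.

We first compare the two degrees. If $\kappa_i<0$, then by the theorem of Miyaoka and Mori \cite[Thm.~II.5.8]{Kollar}, every point of $C$ lies on a rational curve $R\subset X_i$ with $L_i\cdot R\leq2n_id_i/(-k_i)$. So $-\kappa_i\leq2n/\sigma(n,\eps)\leq\frac12$. Thus $-\frac12\leq\kappa_i<1$ in all cases, and \eqref{eq_genus} gives
$$d_i/2\leq2g-2\leq nd_i\qquad(i=1,2).$$
In particular $d_j\leq2nd_i$ for all $i,j$. Also, $\Omega^1_{X_j}|_C$ is an extension of $\omega_C$ by $\mathcal{O}_C(-L_j)^{\oplus(n_j-1)}$, so its maximal slope is at most $2g-2\leq nd_i$. Hence assumptions (i)--(iii) of Section \ref{subsec_system} hold for $(X,L,Z,A)=(X_1,L_1,X_2,L_2)$, and also with the indices interchanged.

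The space $V$, the divisor $\Gamma$ and its smallest centre $Y\subset X_1\times X_2$ were defined symmetrically in the two factors. So for large $m$, Lemma \ref{lem_Y} and Theorem \ref{thm_ext} can be applied in both directions \emph{to the same variety $Y$}.

In case (b), formula \eqref{eq_genus} gives $k_1\leq k_2\leq\kappa d_2\leq\kappa d_1$. The claim follows by applying Theorem \ref{thm_ext} to both projections.

In case (a) we have $k_2\leq(\frac12-\eps)d_1$. So $Y\to X_1$ is an isomorphism near the generic point of $C$, and $Y$ contains a surface $\Sigma$ with $(C^2)_\Sigma>d_1/2$. By Lemma \ref{lem_Y} with the factors interchanged, $\Sigma\not\subset X_1\times C$. Hence some section of $L_2$ vanishes on $C$ but not on $\Sigma$, and intersecting its divisor with $C$ gives $d_2\geq(C^2)_\Sigma>d_1/2$. It follows that
$$k_1\leq(\tfrac12-\eps)d_1\leq(1-2\eps)d_2<(1-\eps)d_2.$$
So Theorem \ref{thm_ext} applies to the second projection as well, and $n_1=\dim Y=n_2$. Now \eqref{eq_genus} gives $k_1\leq k_2\leq(\frac12-\eps)d_2$. Therefore $Y\to X_2$ is also an isomorphism near the generic point of $C$, and $Y$ is the graph of the desired equivalence.
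\end{proof}

\begin{remark}
If $X_1$ and $X_2$ are abelian varieties, or minimal non-ruled surfaces, or have ample canonical bundles, then the birational map in (a) is automatically an isomorphism. Taking $X_1=X_2$ shows that, under the hypotheses of (a), every automorphism of $C$ extends to a birational self-map of the ambient variety. Smoothness of the $X_i$'s is not essential: a projective variety is smooth along any curve section, and a resolution that is an isomorphism near $C$ does not affect the hypotheses.
\end{remark}

The next two examples show that the thresholds cannot be improved.

\begin{example}\label{ex_double}
Let $a\geq n+2$, and let $X_1,\dots,X_n$ be general hypersurfaces of degree $2a$ in the weighted projective space $\PP(1^{n+1},a)$. They are smooth double covers of $\PP^n$, branched along general hypersurfaces of degree $2a$. Their intersection $C$ is a curve section of both $X_1$ and $X_2$, with $L_i=\mathcal{O}(2a)$. It is $2a$-positive, because $\mathcal{O}_{X_i}(1)$ is ample and globally generated. Since $K_{X_i}=\mathcal{O}(a-n-1)$, we have
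$$\kappa_1=\kappa_2=\frac12-\frac{n+1}{2a}<\frac12.$$
The canonical map of $X_i$ is the double cover followed by a Veronese embedding. So a birational map $X_1\dashrightarrow X_2$ would induce a projective equivalence between the two branch divisors, and there is none. Thus (a) fails for $\eps=0$, however large the Seshadri constants are.
\end{example}

\begin{example}
Let $X_1,\dots,X_n\subset\PP^{n+1}$ be very general hypersurfaces of degree $a\geq2n+2$. Their intersection is an $a$-positive curve section of $X_1$ and $X_2$, with $\kappa_i=1-(n+2)/a$. By a theorem of Lazarsfeld and Martin \cite[Thm.~A]{LaMa}, the product of the two degrees of any correspondence between $X_1$ and $X_2$ is at least $(a-1)^2$. So in (b) no bound on the degrees exists if one only assumes $\kappa_i<1$.
\end{example}

\subsection{Surfaces}

On a surface, small Seshadri constants along $C$ are caused by fibrations. The argument is that of Ein and Lazarsfeld \cite{EiLa}.

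\begin{lemma}\label{lem_fibration}
Let $\gamma\geq1$ and let $C$ be a smooth curve on a smooth projective surface $S$ with $C^2\geq2\gamma^2$. If $C$ is not $\gamma$-positive, then $S$ has a fibration over a smooth curve whose general fibre $F$ is irreducible and satisfies $0<C\cdot F<\gamma$.
\end{lemma}

\begin{proof}
For every $x\in C$ there is a curve $F_x$ with $C\cdot F_x<\gamma\mult_xF_x$, and $F_x\neq C$ because $C^2\geq\gamma$. The pointed curves $(F_x,x)$ belong to countably many algebraic families. Hence there are an integer $\mu\geq1$ and a one-parameter family of irreducible curves $F\neq C$ with $C\cdot F<\gamma\mu$, having multiplicity at least $\mu$ at a moving point of $C$. This family is not constant, so $F^2\geq\mu(\mu-1)$ by \cite[Cor.~1.2]{EiLa}. By the Hodge index theorem,
$$2\gamma^2\mu(\mu-1)\leq2\gamma^2F^2\leq(C\cdot F)^2<\gamma^2\mu^2.$$
This forces $\mu=1$ and $F^2=0$. Distinct members of the family are therefore disjoint, so they are fibres of a fibration.
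\end{proof}

\begin{theorem}\label{thm_surfaces}
Let $0<\eps\leq\frac16$ and $\gamma=(40/\eps)^4$. Let $C$ be a smooth projective curve of genus $g\geq2\gamma^2$ that has no morphism of degree $1<e<\gamma$ onto another curve. Then any two non-trivial embeddings of $C$ in smooth projective surfaces with
$$C^2\geq\left(\tfrac43+\eps\right)(g-1)$$
are equivalent.
\end{theorem}

\begin{proof}
Consider such an embedding $C\subset S$. Since $(\frac32-\eps)(\frac43+\eps)\geq2$, its canonical slope $(2g-2)/C^2-1$ is at most $\frac12-\eps$. As $\gamma=\sigma(2,\eps)$, by Theorem \ref{thm_main} it remains to show that $C$ is $\gamma$-positive. If not, Lemma \ref{lem_fibration} provides a fibration of $S$ whose restriction to $C$ has degree less than $\gamma$. By hypothesis this degree is $1$, so $C$ is a section. If the fibres had positive genus, the relative canonical class of the relatively minimal model would be nef, and adjunction would give $C^2\leq0$. So the fibres are rational and the embedding is trivial, a contradiction.
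\end{proof}

\begin{example}
The constant $\frac43$ is optimal. Take $n=2$ in Example \ref{ex_double}, with $X_1,X_2$ very general. Then $C$ has two inequivalent non-trivial embeddings with
$$C^2=8a^2>\tfrac43(g-1),\qquad g-1=6a(a-1).$$
Being a very general hyperplane section of the regular surface $X_1$, the curve $C$ has a simple Jacobian \cite{CivdG}, so it covers no curve of positive genus non-trivially. By \cite[Thm.~3.1]{Serrano}, a map $C\to\PP^1$ of degree $e$ extends to a morphism on $X_1$ as soon as $(e+1)^2<C^2$. Every curve on $X_1$ has intersection number at least $2a$ with $C$, so the gonality of $C$ is at least $2a$. Hence for any $\gamma$, the curve $C$ satisfies the conditions on its genus and its morphisms once $a$ is large.
\end{example}

Since the ambient surface need not be minimal, singular curves are covered too. Here is the outcome for K3, Enriques, abelian and bielliptic surfaces.

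\begin{corollary}
Let $0<\eps\leq\frac14$ and $\gamma=(20/\eps)^4$. For $i=1,2$, let $S_i$ be a smooth projective surface with numerically trivial canonical class. Let $C_i\subset S_i$ be an irreducible nodal curve of arithmetic genus $p_i\geq6\gamma^2+1$, having at most $(\frac14-\eps)(p_i-1)$ nodes. Assume that $S_i$ contains no curve $F$ with $F^2=0$ and $C_i\cdot F<\gamma$. Then every isomorphism between the normalizations of $C_1$ and $C_2$ is induced by an isomorphism $S_1\to S_2$.
\end{corollary}

\begin{proof}
Fix $i$, write $p=p_i$, and blow up the $\nu$ nodes of $C_i$. The strict transform $C$ satisfies $C^2=2p-2-4\nu\geq p-1$ and $K\cdot C=2\nu$, so its canonical slope is at most $\frac12-2\eps$. Suppose that $C$ is not $\gamma$-positive. Let $F\subset S_i$ be the image of a general fibre of the fibration from Lemma \ref{lem_fibration}, and let $m_1,\dots,m_\nu$ be its multiplicities at the nodes. Then $F^2=\sum m_j^2$. The Hodge index theorem and the Cauchy--Schwarz inequality give
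$$\sqrt{2(p-1)F^2}\leq C_i\cdot F<\gamma+2\sum m_j\leq\gamma+\sqrt{(p-1)F^2}.$$
Since $6(\sqrt2-1)^2>1$, this forces $F^2=0$ and $C_i\cdot F<\gamma$, which is excluded. As $\gamma=\sigma(2,2\eps)$, Theorem \ref{thm_main} yields a birational map $S_1\dashrightarrow S_2$ inducing the given isomorphism. It is an isomorphism, because both surfaces are minimal and non-ruled.
\end{proof}

\begin{remark}
Let us explain the link with Newton polygons. Suppose that $C$ is non-degenerate, in the sense of \cite{CaCo2}, with respect to two polygons $\Delta_1$ and $\Delta_2$. Then $C$ lies on smooth toric surfaces $S_1,S_2$ with $K_{S_i}\cdot C<0$, hence with $C^2>2g-2$. Every fibration of $S_i$ has base $\PP^1$. So once the gonality of $C$ exceeds an absolute constant, Lemma \ref{lem_fibration} and Theorem \ref{thm_main} show that the two embeddings are equivalent. Because $C$ is smooth, $H^0(S_i,K_{S_i}+C)$ does not change when we blow up a point and replace $C$ by its strict transform. So the images of the two adjoint maps are projectively equivalent. These images are the toric surfaces of the polygons $\Delta_i^{(1)}$ spanned by the interior lattice points of $\Delta_i$. The two tori are maximal in the group of projective automorphisms of this surface, hence conjugate. Therefore $\Delta_1^{(1)}$ and $\Delta_2^{(1)}$ are unimodularly equivalent.
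\end{remark}

\section{Open questions}

We end with three problems that our method leaves open.
\begin{enumerate}
\item What is the smallest function that can replace $\sigma(n,\eps)$ in Theorem \ref{thm_main}? For fixed $n$, our bound has order $\eps^{-2n}$, while Example \ref{ex_double} shows that order $\eps^{-1}$ is necessary.
\item In dimension $n\geq3$ we assume that the Seshadri constant is large at a point of $C$. Is it enough to assume this at a very general point of $X$? Can it be replaced by a condition on $C$ alone, as in Theorem \ref{thm_surfaces}?
\item We used characteristic zero for subadjunction, for vanishing, for Bertini's theorem and for the slopes of symmetric powers. Does Theorem \ref{thm_main} hold in positive characteristic?
\end{enumerate}

\end{document}
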